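\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title[The Kelvin--Voigt model with nonconvex energy]{A short proof of existence and uniqueness for the Kelvin--Voigt model with nonconvex stored energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorems of Koumatos, Lattanzio, Spirito and Tzavaras for periodic Kelvin--Voigt viscoelasticity with semiconvex stored energy. It rests on two $L^2$ identities for a linear system. Their difference, applied to translates of a Galerkin solution, gives existence and propagation of $H^1$ regularity in a single estimate. Their sum gives uniqueness by Gr\"onwall's lemma. In two dimensions the solution with $H^1$ initial strain turns out to be unique among all weak solutions, for any polynomial growth of the Hessian of the energy. Global regularity follows from the same identities.
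\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation of motion of a Kelvin--Voigt solid,
\[
\partial_{tt}y=\dive S(\nabla y)+\Delta\partial_t y,\qquad S=DW,
\]
for $y:(0,T)\times\T\to\R^d$, where $\T=(\R/2\pi\mathbb Z)^d$, $d\in\{2,3\}$ and $T<\infty$. In terms of $v=\partial_ty$ and $F=\nabla y$, the initial value problem reads
\begin{equation}\label{eq:main}
\partial_t v-\Delta v=\dive S(F),\qquad \partial_tF=\nabla v,\qquad (v,F)|_{t=0}=(v_0,F_0),
\end{equation}
with $F_0=\nabla y_0$. The stored energy $W$ is only semiconvex, as is the case under the Andrews--Ball condition \cite{AB,FD}.

Rybka \cite{Ry} solved the problem in several dimensions for globally Lipschitz $S$. Friesecke and Dolzmann \cite{FD} removed this restriction by time discretization and a propagation of compactness argument. Proofs based on Galerkin-type schemes were later given by Emmrich and \v Si\v ska \cite{ES} and by Hynd \cite{Hy}. Koumatos, Lattanzio, Spirito and Tzavaras \cite{KLST} proved that on the torus the $H^1$ regularity of $F_0$ is propagated, and that solutions with this regularity are unique when $d=2$. We refer to \cite{Tz} for a recent survey.

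The existence proof in \cite{KLST} has two stages. Data in $H^1$ are treated by a Galerkin scheme, an estimate for $\nabla F$ and the Aubin--Lions lemma. General data need a second approximation, in which the weak limit of the stress is identified as in \cite{FD}. The uniqueness proof combines maximal $L^r$ regularity for the heat equation, the growth of the constants in the critical Sobolev embedding, and Yudovich's argument; see also \cite{AST}.

We replace both proofs by one computation. Let $w$, $G$ and $\Sigma$ be the differences of the velocities, strains and elastic stresses of two solutions. Set $Z=\nabla\Delta^{-1}w$ and $Q=G-Z$. Then
\begin{equation}\label{eq:intro}
\frac12\frac{d}{dt}\int|Q|^2=-\int\Sigma:Q,\qquad
\frac12\frac{d}{dt}\int|Z|^2+\int|\nabla Z|^2=\int\Sigma:Z .
\end{equation}
\emph{Subtracting} the two identities produces $\Sigma:G$, which semiconvexity bounds from below. If the two solutions are translates of one another, the energy controls all terms in $Z$, and we obtain an $L^2$ modulus of continuity for $F$. This gives the compactness of the Galerkin sequence and the $H^1$ bounds at once. Only one limit is taken, and there is no weak limit to identify. \emph{Adding} the identities produces $\Sigma:(Z-Q)$. Up to harmless terms, this is at most $|Z|^2$ times a weight, and the dissipation absorbs it. Uniqueness follows from Gr\"onwall's lemma.

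Several ingredients are borrowed. The variables $Z$ and $Q$ are those of Andrews \cite{An} and Pego \cite{Pe}, extended to several dimensions in \cite{Ry}. The difference of the identities amounts to testing with $y_1-y_2$, as in \cite{FD,KLST}. The view of propagation of compactness as propagation of a modulus of continuity is expressed in the introduction of \cite{KLST}; we implement it with classical difference quotients. Closest to our uniqueness proof is the work of Kalantarov and Zelik \cite{KZ}, who test with $y_1-y_2$ and $(-\Delta)^{-1}w$. The identities \eqref{eq:intro} are linear combinations of these two tests. They treat scalar convex energies in three dimensions, and absorb the error terms through matching upper and lower bounds on $D^2W$. Such bounds are not available here. The pointwise Lemma \ref{lem:point} takes the place of that step, and it requires integrability of only one of the two solutions. Our existence proof uses periodicity in an essential way and does not address bounded domains.

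\subsection*{Organization of the paper}
Section \ref{sec:results} states the hypotheses and the theorems, and Section \ref{sec:lemmas} contains the two lemmas. Existence is proved in Section \ref{sec:ex} and uniqueness in Section \ref{sec:uni}. Section \ref{sec:reg} applies the same identities to global regularity.

\section{Hypotheses and main results}\label{sec:results}

We write $\|\cdot\|_r$ for the norm of $L^r(\T)$, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the integral over $\T$ of the scalar product. We abbreviate $L^r(0,T;X)$ to $L^rX$, and $r'$ is the exponent conjugate to $r$. A \emph{gradient} is the gradient of a periodic vector field. Results of \cite{KLST} are numbered as in the arXiv version.

\subsection{The stored energy}
The hypotheses are those of \cite{KLST}. For some $p\ge2$, some positive constants $c,C,K$, and all matrices $F,F_1,F_2$:
\begin{itemize}
\item[(A1)] $W\in C^2(\R^{d\times d};\R)$;
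\item[(A2)] $W(F)\ge c(|F|^p-1)$;
\item[(A3)] $|W(F)|\le C(1+|F|^p)$ and $|S(F)|\le C(1+|F|^{p-1})$;
\item[(A4)] $(S(F_1)-S(F_2)):(F_1-F_2)\ge-K|F_1-F_2|^2$.
\end{itemize}
Some statements use the following stronger form of (A4), with $c_0>0$:
\begin{itemize}
\item[(A4$'$)] $(S(F_1)-S(F_2)):(F_1-F_2)\ge\big(c_0(|F_1|^{p-2}+|F_2|^{p-2})-K\big)|F_1-F_2|^2$.
\end{itemize}

\subsection{Statement of the results}
Throughout, $v_0\in L^2$ and $F_0\in L^p$ is a gradient. The energy is $E(v,F)=\int\big(\frac12|v|^2+W(F)\big)\,dx$.

\begin{definition}\label{def:ws}
A weak solution of \eqref{eq:main} is a pair $v\in L^\infty L^2\cap L^2H^1$, $F\in L^\infty L^p$ such that
\begin{equation}\label{eq:weak}
\begin{aligned}
\int_0^T\big[(v,\partial_t\psi)-(S(F)+\nabla v,\nabla\psi)\big]\,dt+(v_0,\psi(0))&=0,\\
\int_0^T\big[(F,\partial_t\phi)+(\nabla v,\phi)\big]\,dt+(F_0,\phi(0))&=0
\end{aligned}
\end{equation}
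for all $\psi,\phi\in C_c^\infty([0,T)\times\T)$, and
\begin{equation}\label{eq:ei}
E(v(t),F(t))+\int_0^t\|\nabla v\|^2\,d\tau\le E(v_0,F_0)\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{definition}

The second equation says that $F(t)=F_0+\nabla\int_0^tv\,d\tau$, so $F$ is automatically a gradient. Our first theorem is \cite[Theorem 2.3]{KLST}.

\begin{theorem}[Existence]\label{thm:ex}
Under (A1)--(A4), problem \eqref{eq:main} has a weak solution with the following properties.
\begin{enumerate}
\item If $F_0\in H^1$, then $F\in L^\infty H^1$.
\item If $F_0\in H^1$ and (A4$'$) holds, then also $\nabla|F|^{p/2}\in L^2L^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:uni}
Assume (A1)--(A4) and
\begin{equation}\label{eq:hess}
|D^2W(F)|\le C(1+|F|^s)
\end{equation}
for some $s>0$, with $s<4$ if $d=3$. If $F_0\in H^1$, or if $s<2p/d$, then \eqref{eq:main} has exactly one weak solution.
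\end{theorem}

\begin{remark}
Theorems 2.7 and 2.8 of \cite{KLST} assume $d=2$, $F_0\in H^1$ and \eqref{eq:hess}, with $s<2$ under (A4) and $s<p$ under (A4$'$). They assert existence and uniqueness in the classes (1) and (2), respectively. Both are contained in Theorems \ref{thm:ex} and \ref{thm:uni}, since \eqref{eq:hess} with $s=0$ implies \eqref{eq:hess} with any $s>0$.
\end{remark}

\begin{theorem}[Regularity]\label{thm:reg}
Let $d=2$, and let $W\in C^4$ satisfy (A2)--(A4) and $|D^3W(F)|\le C(1+|F|^r)$, where $r\ge0$. Suppose that $r\le2$, or that (A4$'$) holds and $r\le p$. If $v_0,F_0\in H^3$, then the weak solution is unique and $v,F\in L^\infty H^3$.
\end{theorem}

Taking $r=\max\{p-3,0\}$ gives \cite[Theorem 2.10]{KLST}, without the restriction $p\le6$ imposed there under (A4$'$).

\section{Technical lemmas}\label{sec:lemmas}

We first list the textbook facts that will be used.

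Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$ in each variable, and $P_N$ the orthogonal projection of $L^2$ onto it. The Fej\'er means $\sigma_N$ map into $X_N$ and commute with translations and derivatives. For $1\le r<\infty$ they are contractions of $L^r$, and $\sigma_Nf\to f$ in $L^r$.

Put $\delta_hf=f(\cdot+h)-f$ for $h\in\R^d$. Then $\|\delta_hf\|\le|h|\,\|\nabla f\|$. Conversely, a bound $\|\delta_hf\|\le M|h|$ for all $h$ implies $\|\partial_if\|\le M$, and the same holds with the norm of $L^2L^2$. By the Kolmogorov--Riesz theorem, a bounded subset of $L^2$ on which $\|\delta_hf\|\to0$ uniformly as $h\to0$ is relatively compact.

If $q>d/2$ and $f\in H^1$ has zero mean, the Gagliardo--Nirenberg inequality gives $\|f\|_{2q'}\le C\|f\|^{1-\theta}\|\nabla f\|^{\theta}$ with $\theta=d/(2q)<1$. By the H\"older and Young inequalities,
\begin{equation}\label{eq:gn}
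\int|a||f|^2\,dx\le\|\nabla f\|^2+C\|a\|_q^{1/(1-\theta)}\|f\|^2 .
\end{equation}

Finally, let $\Delta^{-1}$ be the Fourier multiplier with symbol $-|k|^{-2}$ for $k\ne0$ and $0$ for $k=0$. By Parseval's identity, $Z=\nabla\Delta^{-1}w$ satisfies
\begin{equation}\label{eq:Z}
\|Z\|\le\|\nabla Z\|\le\|w\|,\qquad\|\nabla^2Z\|=\|\nabla w\|,
\end{equation}
and $\Pi=\nabla\Delta^{-1}\dive$ is the orthogonal projection of $L^2$ onto gradients.

\begin{lemma}\label{lem:id}
Let $w\in L^\infty L^2\cap L^2H^1$, $G\in L^\infty L^p$ and $\Sigma\in L^\infty L^{p'}$ satisfy
\begin{equation}\label{eq:lin}
\partial_tw-\Delta w=\dive\Sigma,\qquad\partial_tG=\nabla w
\end{equation}
in the weak sense of \eqref{eq:weak}, with data $w_0,G_0\in L^2$, where $G_0$ is a gradient. Set $Z=\nabla\Delta^{-1}w$ and $Q=G-Z$, and define $Z_0,Q_0$ likewise. Then for a.e.\ $t$
\begin{align}
\tfrac12\|Q(t)\|^2&=\tfrac12\|Q_0\|^2-\int_0^t(\Sigma,Q)\,d\tau,\label{eq:idQ}\\
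\tfrac12\|Z(t)\|^2+\int_0^t\|\nabla Z\|^2\,d\tau&=\tfrac12\|Z_0\|^2+\int_0^t(\Sigma,Z)\,d\tau.\label{eq:idZ}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $w,G,\Sigma$ take values in $X_N$. Then \eqref{eq:lin} is a system of ordinary differential equations, and $w,G$ are absolutely continuous in time. Apply $\nabla\Delta^{-1}$ to the first equation. Since $\partial_tG=\nabla w=\Delta Z$, we get
\[
\partial_tZ-\Delta Z=\Pi\Sigma,\qquad\partial_tQ=-\Pi\Sigma .
\]
Multiply these equations by $Z$ and $Q$, respectively, and integrate. Both multipliers are gradients, so $\Pi$ drops out and the identities follow.

In general, apply this to $(\sigma_Nw,\sigma_NG,\sigma_N\Sigma)$, which also solves \eqref{eq:lin}. By \eqref{eq:Z} we have $Z\in L^2H^2\subset L^2L^\infty$, hence $Z,Q\in L^2L^p$. As $\Sigma\in L^\infty L^{p'}$, dominated convergence in time allows us to let $N\to\infty$.
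\end{proof}

The second lemma is a three-point inequality for semiconvex functions. Its right-hand side does not involve $F_2$.

\begin{lemma}\label{lem:point}
Assume (A1) and (A4). For matrices with $F_1-F_2=Q+Z$,
\[
(S(F_1)-S(F_2)):(Z-Q)\le W(F_1-2Z)-W(F_1)+2S(F_1):Z+K(|Q|^2+|Z|^2).
\]
\end{lemma}

\begin{proof}
Integrating (A4) along a segment gives $S(A):(B-A)\le W(B)-W(A)+\frac K2|B-A|^2$. The choices $(A,B)=(F_1,F_2)$ and $(A,B)=(F_2,F_1-2Z)$ yield
\begin{align*}
-S(F_1):(Q+Z)&\le W(F_2)-W(F_1)+\tfrac K2|Q+Z|^2,\\
S(F_2):(Q-Z)&\le W(F_1-2Z)-W(F_2)+\tfrac K2|Q-Z|^2 .
\end{align*}
Sum the two inequalities and add $2S(F_1):Z$ to both sides.
\end{proof}

\section{Existence of weak solutions}\label{sec:ex}

From now on, constants $C$ may depend on $W$, $T$ and the data, but not on $N$, $h$ or $t$.

\subsection{The Galerkin scheme}
Let $(v^N,F^N)$, with values in $X_N$, solve
\begin{equation}\label{eq:gal}
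\partial_tv^N-\Delta v^N=\dive P_NS(F^N),\quad\partial_tF^N=\nabla v^N,\quad(v^N,F^N)|_{t=0}=(\sigma_Nv_0,\sigma_NF_0).
\end{equation}
By (A1) this is an ordinary differential equation with a $C^1$ vector field. Multiplying the first equation by $v^N$ and using the second gives
\begin{equation}\label{eq:en}
E(v^N(t),F^N(t))+\int_0^t\|\nabla v^N\|^2\,d\tau=E(\sigma_Nv_0,\sigma_NF_0).
\end{equation}
The right-hand side tends to $E(v_0,F_0)$, by (A3) and the convergence of the Fej\'er means in $L^2$ and $L^p$. By (A2), the solution therefore exists on $[0,T]$ and
\begin{equation}\label{eq:bd}
\|v^N\|_{L^\infty L^2}+\|\nabla v^N\|_{L^2L^2}+\|F^N\|_{L^\infty L^p}\le C .
\end{equation}

\begin{lemma}\label{lem:tr}
Let $\kappa=0$ under (A4) and $\kappa=4c_0/p^2$ under (A4$'$). For all $h\in\R^d$,
\begin{equation}\label{eq:tr}
\sup_{0\le t\le T}\|\delta_hF^N\|^2+\kappa\int_0^T\big\|\delta_h|F^N|^{p/2}\big\|^2\,dt\le C\big(\|\delta_hF_0\|^2+|h|^2\big).
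\end{equation}
\end{lemma}

\begin{proof}
The functions $w=\delta_hv^N$, $G=\delta_hF^N$ and $\Sigma=P_N\delta_hS(F^N)$ solve \eqref{eq:lin}. They are continuous in time, so Lemma \ref{lem:id} holds for every $t$. Subtracting \eqref{eq:idZ} from \eqref{eq:idQ} and using $\frac12\|G\|^2\le\|Q\|^2+\|Z\|^2$, we find
\[
\tfrac12\|G(t)\|^2+2\int_0^t(\Sigma,G)\,d\tau\le\|Q_0\|^2+2\|Z(t)\|^2+2\int_0^t\|\nabla Z\|^2\,d\tau .
\]
Since $Z=\delta_h\nabla\Delta^{-1}v^N$, it follows from \eqref{eq:Z} that
\[
\|Z\|\le|h|\,\|v^N\|,\qquad\|\nabla Z\|\le|h|\,\|\nabla v^N\|,\qquad\|Q_0\|\le\|\delta_hF_0\|+|h|\,\|v_0\| .
\]
By \eqref{eq:bd}, the right-hand side above is thus at most $C(\|\delta_hF_0\|^2+|h|^2)$. On the left, $G\in X_N$ gives
\[
(\Sigma,G)=(\delta_hS(F^N),\delta_hF^N)\ge\kappa\big\|\delta_h|F^N|^{p/2}\big\|^2-K\|G\|^2 .
\]
Here we used (A4), or else (A4$'$) together with the mean value inequality
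\[
\big(|F_1|^{p/2}-|F_2|^{p/2}\big)^2\le\tfrac{p^2}4\big(|F_1|^{p-2}+|F_2|^{p-2}\big)|F_1-F_2|^2 .
\]
Gr\"onwall's lemma now yields \eqref{eq:tr}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}
As $F_0\in L^2$, the right-hand side of \eqref{eq:tr} tends to zero with $h$. By the Kolmogorov--Riesz theorem, all $F^N(t)$ lie in one compact subset of $L^2$. Moreover, $\partial_tF^N=\nabla v^N$ is bounded in $L^2L^2$, so the maps $F^N:[0,T]\to L^2$ are equicontinuous. By the Arzel\`a--Ascoli theorem and \eqref{eq:bd}, along a subsequence,
\[
F^N\to F\ \text{ in }C([0,T];L^2)\text{ and a.e.},\qquad v^N\rightharpoonup v\ \text{ in }L^2H^1,
\]
with $v\in L^\infty L^2$ and $F\in L^\infty L^p$.

The stresses $S(F^N)$ converge a.e.\ to $S(F)$ and are bounded in $L^\infty L^{p'}$, where $p'>1$. Hence they converge in $L^1L^1$. Passing to the limit in \eqref{eq:gal} gives \eqref{eq:weak} for test functions with values in some $X_M$, and then for all test functions by density.

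Next, average \eqref{eq:en} over $t$ in an interval $(a,b)\subset(0,T)$. The terms in $v^N$ are weakly lower semicontinuous on $L^2H^1$, and Fatou's lemma applies to $W(F^N)\ge-c$. Thus \eqref{eq:ei} holds in the mean over every interval, and therefore a.e. So $(v,F)$ is a weak solution.

Finally, by Fatou's lemma, \eqref{eq:tr} holds with $F$ in place of $F^N$. If $F_0\in H^1$, its right-hand side is at most $C|h|^2$. This proves (1) and (2). \qed

\begin{remark}
Conservation of energy \cite[Theorem 2.5]{KLST} already has a short proof there, which we recall for completeness. Let $(v,F)$ be a weak solution with $F\in L^\infty H^1$, and let $p\le4$ if $d=3$. By (A3) and Sobolev embedding, $S(F)\in L^\infty L^2$, so $\partial_tv\in L^2H^{-1}$. Hence $v\in C([0,T];L^2)$ and $\frac12\frac d{dt}\|v\|^2=-(S(F)+\nabla v,\nabla v)$. The chain rule in $t$ for a.e.\ $x$ and Fubini's theorem give $\frac d{dt}\int W(F)\,dx=(S(F),\nabla v)$. Adding and integrating gives equality in \eqref{eq:ei} for every $t$.
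\end{remark}

\section{Uniqueness}\label{sec:uni}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
Let $(v_1,F_1)$ be the solution given by Theorem \ref{thm:ex}, and let $(v_2,F_2)$ be any weak solution with the same data. Lemma \ref{lem:id} applies to
\[
w=v_1-v_2,\qquad G=F_1-F_2,\qquad\Sigma=S(F_1)-S(F_2),
\]
with $Q_0=Z_0=0$. Adding \eqref{eq:idQ} and \eqref{eq:idZ} gives, for a.e.\ $t$,
\begin{equation}\label{eq:sum}
\tfrac12\big(\|Q(t)\|^2+\|Z(t)\|^2\big)+\int_0^t\|\nabla Z\|^2\,d\tau=\int_0^t(\Sigma,Z-Q)\,d\tau .
\end{equation}
By Lemma \ref{lem:point}, Taylor's formula and \eqref{eq:hess},
\[
\Sigma:(Z-Q)\le a|Z|^2+K|Q|^2,\qquad a=C(1+|F_1|^s+|Z|^s).
\]

We claim that $a\in L^\infty L^q$ when $q>d/2$ is close enough to $d/2$. Indeed, $H^1\subset L^{sq}$ for such $q$, because $d=2$ or $sd/2<6$. This covers $Z$, which lies in $L^\infty H^1$ by \eqref{eq:Z}. It also covers $F_1$ if $F_0\in H^1$, by Theorem \ref{thm:ex}(1). In the remaining case $s<2p/d$, we take $sq\le p$ and use $F_1\in L^\infty L^p$.

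Since $Z$ has zero mean, \eqref{eq:gn} gives $\int a|Z|^2\,dx\le\|\nabla Z\|^2+C\|Z\|^2$. Thus \eqref{eq:sum} implies
\[
\|Q(t)\|^2+\|Z(t)\|^2\le C\int_0^t\big(\|Q\|^2+\|Z\|^2\big)\,d\tau,
\]
and $Q=Z=0$ by Gr\"onwall's lemma. Hence $F_1=F_2$, and $w$ is constant in space. Testing \eqref{eq:weak} with functions of $t$ alone shows that $w$ has zero mean, so $v_1=v_2$.
\end{proof}

\section{Global regularity in two dimensions}\label{sec:reg}

We use the Brezis--Wainger inequality \cite{BW}, transferred to $\mathbb T^2$ by a cut-off:
\begin{equation}\label{eq:bw}
\|f\|_\infty^2\le C\big(1+\|f\|_{H^1}^2\big)\log\big(e+\|f\|_{W^{1,4}}\big).
\end{equation}
Logarithmic inequalities were used for this purpose in \cite{KLST}, and earlier by Engler \cite{En}, who treated scalar motions with radially symmetric energies of arbitrary polynomial growth.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Integrating the bound on $D^3W$ gives \eqref{eq:hess} with $s=r+1$, so the weak solution is unique. It is therefore enough to bound the Galerkin solutions in $L^\infty H^3$ uniformly in $N$. We drop the index $N$. By \eqref{eq:bd} and Lemma \ref{lem:tr}, $F$ is bounded in $L^\infty H^1$, and under (A4$'$) the function $|F|^{p/2}$ is bounded in $L^2H^1$.

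\emph{Step 1: $F$ is bounded in $L^\infty H^2$.}
Apply Lemma \ref{lem:id} to $w=\partial_{ij}v$, $G=\partial_{ij}F$ and $\Sigma=P_N(AG+R)$, where
\[
A=D^2W(F),\qquad R=D^3W(F)[\partial_iF,\partial_jF].
\]
We have $Z,Q\in X_N$ and $G=Z+Q$, and $A$ is symmetric. The sum of the two identities thus reads
\[
\tfrac12\tfrac d{dt}\big(\|Q\|^2+\|Z\|^2\big)+\|\nabla Z\|^2=(AZ,Z)-(AQ,Q)+(R,Z-Q).
\]
Here $A\ge-K$ by (A4). Also $\|A\|\le C$ by Sobolev embedding, so \eqref{eq:gn} with $q=2$ controls $(AZ,Z)$. The Gagliardo--Nirenberg inequality gives $\|\nabla F\|_4^2\le C\|\nabla F\|\|\nabla^2F\|$, whence $\|R\|\le C(1+\|F\|_\infty^r)\|\nabla^2F\|$. Therefore $Y=e+\sum_{i,j}(\|Q\|^2+\|Z\|^2)$ satisfies
\[
Y(0)\le C,\qquad\|F\|_{H^2}^2\le CY,\qquad Y'\le C(1+\|F\|_\infty^r)\,Y .
\]
Inequality \eqref{eq:bw} with $f=F$ gives $\|F\|_\infty^2\le C\log Y$. Under (A4$'$) we take instead $f=|F|^{p/2}$. Then $\|f\|_{W^{1,4}}\le C\|F\|_{H^2}^{p/2}$, and so $\|F\|_\infty^p\le C(1+\|f\|_{H^1}^2)\log Y$. In both cases of the theorem, $(\log Y)'\le g\log Y$ with $\int_0^Tg\,dt\le C$. Hence $Y\le C$.

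\emph{Step 2: the $H^3$ bound.}
By Step 1, $F$ is bounded uniformly in time in $L^\infty\cap W^{1,6}$. Since $W\in C^4$,
\[
\|\nabla^3S(F)\|\le C\big(\|\nabla F\|_6^3+\|\nabla F\|_4\|\nabla^2F\|_4+\|\nabla^3F\|\big)\le C\big(1+\|\nabla^3F\|\big).
\]
Differentiate \eqref{eq:gal} three times and multiply by $(\nabla^3v,\nabla^3F)$ to obtain
\[
\tfrac12\tfrac d{dt}\big(\|\nabla^3v\|^2+\|\nabla^3F\|^2\big)+\|\nabla^4v\|^2\le C\big(1+\|\nabla^3F\|\big)\|\nabla^4v\| .
\]
Young's inequality and Gr\"onwall's lemma complete the proof.
\end{proof}

\end{document}
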